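\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lb}{\underline{L}}

\begin{document}
\title[Scattering for the radial conformal wave equation]{A short proof of sharp scattering for the radial conformal nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dodson's theorem that, in dimensions $d \geq 4$, radial solutions of the defocusing conformal wave equation with data in $\dot{H}^{1/2} \times \dot{H}^{-1/2}$ are global and scatter. The proof applies one weighted energy identity to the difference between the solution and its free evolution. It treats all $d \geq 4$ at once, and it gives a polynomial bound on the scattering norm.
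\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the defocusing conformal wave equation
\begin{equation}\label{nlw}
u_{tt} - \Delta u + |u|^{\frac{4}{d - 1}} u = 0, \qquad (u, u_{t})|_{t = 0} = (u_{0}, u_{1}), \qquad u : \R \times \R^{d} \to \R.
\end{equation}
For $d \geq 4$, Dodson \cite{Dod23a} showed that radial data in the critical Sobolev space give global, scattering solutions, and that the scattering norm is bounded by some function of the norm of the data. We reprove this theorem by a much shorter argument, which also makes the function explicit.

\begin{theorem}\label{main}
Let $d \geq 4$. Then \eqref{nlw} is globally well-posed and scattering for all radial $u_{0} \in \dot{H}^{1/2}(\R^{d})$, $u_{1} \in \dot{H}^{-1/2}(\R^{d})$. If $A = \| u_{0} \|_{\dot{H}^{1/2}} + \| u_{1} \|_{\dot{H}^{-1/2}}$, the solution obeys
\begin{equation}\label{bound}
\| u \|_{L_{t,x}^{\frac{2(d + 1)}{d - 1}}(\R \times \R^{d})} \leq C(d) \big(A + A^{\frac{d - 1}{d - 3}}\big).
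\end{equation}
\end{theorem}

Throughout, we use the notation
\[
p = \frac{d + 3}{d - 1}, \qquad q = p + 1 = \frac{2(d + 1)}{d - 1}, \qquad m = \frac{2(d + 1)}{d - 3}, \qquad f(s) = |s|^{p - 1} s.
\]
We write $\vec{u} = (u, u_{t})$, and $\HH$ for the Hilbert space $\dot{H}^{1/2} \times \dot{H}^{-1/2}$. The free wave with data $(u_{0}, u_{1})$ and the Duhamel operator are
\begin{equation}\label{free}
w(t) = \cos(t |\nabla|) u_{0} + \frac{\sin(t |\nabla|)}{|\nabla|} u_{1}, \qquad \D F(t) = \int_{0}^{t} \frac{\sin((t - s) |\nabla|)}{|\nabla|} F(s) \, ds.
\end{equation}
For a time interval $I$, we abbreviate $L_{t,x}^{a}(I \times \R^{d})$ to $L^{a}(I)$, or to $L^{a}$ when $I$ is understood. Implicit constants depend on $d$ alone.

\begin{definition}[Global well-posedness and scattering]
A solution of \eqref{nlw} on an interval $I \ni 0$ is a function $u$ that lies in $L^{q}(J)$ for each compact $J \subset I$ and satisfies $u = w - \D f(u)$. The problem is globally well-posed if there is exactly one solution on $\R$ and it varies continuously with the data. This solution scatters if there are free waves $w^{\pm}$ with data in $\HH$ such that
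\[
\lim_{t \to \pm \infty} \| \vec{u}(t) - \vec{w}^{\pm}(t) \|_{\HH} = 0.
\]
\end{definition}

The rescaling $u \mapsto \lambda^{\frac{d - 1}{2}} u(\lambda t, \lambda x)$ preserves the equation, the $\HH$ norm of the data, and the left side of \eqref{bound}. This is the sense in which the regularity in Theorem \ref{main} is critical. For ill-posedness at lower regularity, see \cite{LS95}.

\subsection{Outline of previous results}
Lindblad and Sogge \cite{LS95} established local well-posedness and small data scattering in $\HH$. For large data that are regular and localized, scattering follows from the conformal conservation law, an approach that goes back to Strauss \cite{Str68}. Yang \cite{Yan19} relaxed the localization by using the multipliers $r^{\gamma}(\partial_{t} + \partial_{r})$ of Dafermos and Rodnianski \cite{DR10}. Shen \cite{She19a, She19b} did so with closely related weighted Morawetz estimates. All of these large data results require finite weighted energy.

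For rough data in three dimensions, Kenig, Ponce and Vega \cite{KPV00} obtained global solutions below the energy space by Fourier truncation. Dodson and Lawrie \cite{DL15} proved that radial solutions scatter if they stay bounded in $\HH$. Dodson then proved scattering without this hypothesis, first for radial data in a critical Besov space \cite{Dod19} and afterwards for all radial data in $\HH$ \cite{Dod21}. Critical Besov data in higher dimensions are treated in \cite{MYZ20} and \cite{Dod22}.

The proof in \cite{Dod23a} divides the data into a part with finite conformal energy and a part that is small in $\HH$. The growth of the conformal energy is controlled by localized Morawetz and local energy decay estimates. The cases $d = 4$ and $d > 4$ are argued separately, and the second uses a modified equation for the small part. The resulting bound depends on the data and not only on their norm. A profile decomposition \cite{Ram12} removes this dependence, but gives no rate. The method is extended to intercritical powers in \cite{Dod23b}.

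\subsection{Outline of the argument}
Let $w$ be the free wave with the same data as $u$, and put $v = u - w$. Then $v$ has zero data and
\[
v_{tt} - \Delta v + f(v) = f(v) - f(u).
\]
We test this equation with the multiplier $r(\partial_{t} + \partial_{r})v + \frac{d - 1}{2} v$, where $r = |x|$. The resulting identity has two useful positive spacetime terms. One is a multiple of $\| v \|_{L^{q}}^{q}$, and the other absorbs the derivative of $v$ that is paired with the right side. With H\"older's inequality, this gives
\begin{equation}\label{outline}
\| v \|_{L^{q}}^{q} \lesssim \big\| |x| (f(v) - f(u)) \big\|_{L^{2}}^{2} \lesssim \big\| |x| w \big\|_{L^{m}}^{2} \big(\| v \|_{L^{q}} + \| w \|_{L^{q}}\big)^{2(p - 1)}.
\end{equation}
For radial data, both norms of $w$ are $O(A)$. Since $2(p - 1) < q$ when $d \geq 4$, the bound \eqref{bound} follows.

The conformal energy carries weights in $t$, whereas a general free wave with data in $\HH$ has no rate of decay. Much of the work in \cite{Dod23a} goes into overcoming this mismatch. Our multiplier has no weight in $t$, and each norm in \eqref{outline} is invariant under both scaling and time translation. As a result, we need no splitting of the data, no localization, and no compactness argument.

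The individual ingredients are known. The multiplier is the case $\gamma = 1$ of \cite{DR10}, and the corresponding nonlinear identity, without a forcing term, is in \cite[Section 4]{Yan19}. Dodson uses the decomposition $u = v + w$ and the absorption permitted by $p < 3$, together with the conformal energy, to treat Besov data; see \cite{Dod22} and \cite[Section 3]{Dod23b}. The H\"older step in \eqref{outline} also occurs in \cite{Dod23a}, where it handles some of the error terms. The estimate for $|x| w$ is a special case of one of Fang and Wang \cite{FW11}. What is new, to our knowledge, is the application of this multiplier to $v$, which makes that H\"older step the only error estimate needed.

Section two contains the linear estimates and the local theory. Section three proves the weighted energy estimate, and section four deduces Theorem \ref{main}. Apart from textbook facts, we quote only the classical Strichartz estimate and the Christ--Kiselev lemma.

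\section{Strichartz estimates and local results}
We start from the estimate of Strichartz \cite{Str77}; see also \cite{LS95}. The dual exponent of $q$ is $q' = q/p < 2$.

\begin{theorem}[Strichartz estimate]\label{strichartz}
Let $I \ni 0$ be an interval, $(u_{0}, u_{1}) \in \HH$ and $F \in L^{q'}(I)$. Set $u = w + \D F$, as in \eqref{free}. Then $\vec{u} \in C(I; \HH)$, and
\begin{equation}\label{str}
\| u \|_{L^{q}(I)} + \sup_{t \in I} \| \vec{u}(t) \|_{\HH} \leq C_{0} \big( \| (u_{0}, u_{1}) \|_{\HH} + \| F \|_{L^{q'}(I)} \big),
\end{equation}
where $C_{0}$ depends only on $d$.
\end{theorem}

We have $|f(a) - f(b)| \leq p |a - b| (|a| + |b|)^{p - 1}$, and
\[
\frac{1}{q} + \frac{p - 1}{q} = \frac{1}{q'}, \qquad \frac{1}{m} + \frac{p - 1}{q} = \frac{d - 3}{2(d + 1)} + \frac{4}{2(d + 1)} = \frac{1}{2}.
\]
Hence H\"older's inequality gives, for functions $a$ and $b$ on $I \times \R^{d}$,
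\begin{align}
\| f(a) - f(b) \|_{L^{q'}} &\leq p \, \| a - b \|_{L^{q}} \big(\| a \|_{L^{q}} + \| b \|_{L^{q}}\big)^{p - 1}, \label{holder1} \\
\big\| |x| (f(a) - f(b)) \big\|_{L^{2}} &\leq p \, \big\| |x| (a - b) \big\|_{L^{m}} \big(\| a \|_{L^{q}} + \| b \|_{L^{q}}\big)^{p - 1}. \label{holder2}
\end{align}

The first of these inequalities yields the standard local theory \cite{LS95}, whose proof we recall.

\begin{proposition}\label{local}
\begin{enumerate}
\item[(a)] For all data in $\HH$, \eqref{nlw} has a solution on $[0, T]$ for some $T > 0$.
\item[(b)] If $u$ and $z$ are solutions on $I$, both with $L^{q}(I)$ norm at most $M$, then
\[
\| u - z \|_{L^{q}(I)} + \sup_{t \in I} \| \vec{u}(t) - \vec{z}(t) \|_{\HH} \leq C(d, M) \| \vec{u}(0) - \vec{z}(0) \|_{\HH}.
\]
In particular, solutions are unique, and radial data give radial solutions.
\item[(c)] Let $u \in L^{q}([0, T_{+}))$ be a solution on $[0, T_{+})$. If $T_{+} < \infty$, then $u$ extends beyond $T_{+}$. If $T_{+} = \infty$, then $u$ scatters as $t \to +\infty$.
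\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\delta > 0$ with $C_{0} p (4 \delta)^{p - 1} \leq \frac{1}{2}$.

(a) Take $T$ so small that $\| w \|_{L^{q}([0, T])} \leq \delta$. By \eqref{str} and \eqref{holder1}, the map $u \mapsto w - \D f(u)$ is a contraction of the closed ball of radius $2 \delta$ in $L^{q}([0, T])$.

(b) By time reversal, we may assume that $0$ is the left endpoint of $I$. Cut $I$ into $O(1 + M^{q})$ intervals $I_{j}$, with left endpoints $t_{j}$, on which $u$ and $z$ have $L^{q}$ norm at most $2 \delta$. By \eqref{str} and \eqref{holder1},
\[
\| u - z \|_{L^{q}(I_{j})} + \sup_{t \in I_{j}} \| \vec{u}(t) - \vec{z}(t) \|_{\HH} \leq C_{0} \| \vec{u}(t_{j}) - \vec{z}(t_{j}) \|_{\HH} + \tfrac{1}{2} \| u - z \|_{L^{q}(I_{j})}.
\]
Absorb the last term and iterate in $j$. Radial symmetry follows from uniqueness and the rotation invariance of \eqref{nlw}.

(c) Let $U(t)$ be the unitary group on $\HH$ given by the free wave equation. For $0 \leq s < t < T_{+}$, \eqref{str} shows that
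\[
\| U(-t) \vec{u}(t) - U(-s) \vec{u}(s) \|_{\HH} \leq C_{0} \| u \|_{L^{q}([s, t])}^{p}.
\]
Thus $U(-t) \vec{u}(t)$ converges in $\HH$ as $t \nearrow T_{+}$. When $T_{+} = \infty$, this is scattering. When $T_{+} < \infty$, the limit of $\vec{u}(t)$ exists as well, and we apply (a) at time $T_{+}$.
\end{proof}

To use \eqref{holder2}, we need a weighted estimate for radial waves. Its inhomogeneous part rests on the following result.

\begin{lemma}[Christ--Kiselev lemma]\label{ck}
Let $X$ and $Y$ be measure spaces, let $1 \leq a < b < \infty$, and let $K : L^{a}(X) \to L^{b}(Y)$ be a bounded linear operator. If $(X_{\tau})_{\tau \in \mathbb{Q}}$ is an increasing family of measurable subsets of $X$, then
\[
\Big\| \sup_{\tau \in \mathbb{Q}} |K(\mathbf{1}_{X_{\tau}} F)| \Big\|_{L^{b}(Y)} \leq C(a, b) \| K \| \, \| F \|_{L^{a}(X)}.
\]
\end{lemma}
\begin{proof}
For finitely many $\tau$, this is \cite[Theorem 1.1]{CK01}, with a constant that does not depend on the sets. Monotone convergence gives the countable case.
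\end{proof}

\begin{lemma}[Weighted estimate for radial waves]\label{weighted}
Let $d \geq 4$ and $0 < T < \infty$. If $(u_{0}, u_{1}) \in \HH$ and $F \in L^{q'}([0, T])$ are radial, then
\begin{equation}\label{wstr}
\big\| |x| w \big\|_{L^{m}(\R)} \lesssim \| (u_{0}, u_{1}) \|_{\HH}, \qquad \big\| |x| \D F \big\|_{L^{m}([0, T])} \lesssim \| F \|_{L^{q'}([0, T])}.
\end{equation}
\end{lemma}
\begin{proof}
The first estimate is contained in \cite{FW11}, and for radial data it has the following standard proof. Since $w$ is the sum of the two waves $\frac{1}{2} e^{\pm it |\nabla|}(u_{0} \mp i |\nabla|^{-1} u_{1})$, it suffices to bound $|x| e^{it |\nabla|} g$ for radial $g \in \dot{H}^{1/2}$. By density, assume that $\hat{g} \in C_{c}^{\infty}(\R^{d} \setminus \{0\})$. In polar coordinates,
\[
e^{it |\nabla|} g(x) = c_{d} \int_{0}^{\infty} e^{it \rho} \, \widehat{d\sigma}(\rho x) \, \hat{g}(\rho) \, \rho^{d - 1} \, d\rho,
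\]
where $d\sigma$ is surface measure on the unit sphere. Recall that $|\widehat{d\sigma}(x)| \lesssim (1 + |x|)^{-\frac{d - 1}{2}}$. As $m \cdot \frac{d - 3}{2} = d + 1 > d$, the function $|x| \widehat{d\sigma}(x)$ belongs to $L^{m}(\R^{d})$. By scaling,
\[
\big\| |x| \widehat{d\sigma}(\rho x) \big\|_{L_{x}^{m}} \lesssim \rho^{-1 - \frac{d}{m}}.
\]
For fixed $x$, the embedding $\dot{H}^{\frac{1}{2} - \frac{1}{m}}(\R) \subset L^{m}(\R)$ and Plancherel's theorem in $t$ give
\[
\big\| e^{it |\nabla|} g(x) \big\|_{L_{t}^{m}}^{2} \lesssim \int_{0}^{\infty} |\widehat{d\sigma}(\rho x)|^{2} \, |\hat{g}(\rho)|^{2} \, \rho^{2d - 1 - \frac{2}{m}} \, d\rho.
\]
Multiply by $|x|^{2}$ and take the $L_{x}^{m/2}$ norm. By Minkowski's inequality and $\frac{2(d + 1)}{m} = d - 3$,
\[
\big\| |x| e^{it |\nabla|} g \big\|_{L^{m}(\R)}^{2} \lesssim \int_{0}^{\infty} |\hat{g}(\rho)|^{2} \rho^{2d - 3 - \frac{2(d + 1)}{m}} \, d\rho = \int_{0}^{\infty} |\hat{g}(\rho)|^{2} \rho^{d} \, d\rho \lesssim \| g \|_{\dot{H}^{1/2}}^{2}.
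\]

For the second estimate, define
\[
KF(t) = \int_{0}^{T} \frac{\sin((t - s) |\nabla|)}{|\nabla|} F(s) \, ds.
\]
This is the free wave whose Cauchy data at time $T$ are those of $\D F$. By \eqref{str} and the first estimate, $\| |x| KF \|_{L^{m}} \lesssim \| F \|_{L^{q'}}$ for radial $F$. Since $q' < m$, Lemma \ref{ck} applies with $X = (0, T) \times (0, \infty)$ carrying the measure $r^{d - 1} dr \, dt$, with $Y = (0, T) \times \R^{d}$ carrying $|x|^{m} dx \, dt$, and with $X_{\tau} = \{ t < \tau \}$. If $F$ is smooth and compactly supported, then $K(\mathbf{1}_{X_{\tau}} F)(t, x)$ is continuous in $\tau$ and equals $\D F(t, x)$ at $\tau = t$. Therefore $|\D F| \leq \sup_{\tau \in \mathbb{Q}} |K(\mathbf{1}_{X_{\tau}} F)|$, which proves the estimate for such $F$. The general case follows by density, using \eqref{str} and Fatou's lemma.
\end{proof}

\section{A weighted energy estimate}
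The next proposition is the only place where the defocusing sign is used.

\begin{proposition}\label{energy}
Let $d \geq 4$ and $0 < T < \infty$. Suppose that $F$ is real and radial, with $F \in L^{q'}([0, T])$ and $|x| F \in L^{2}([0, T])$. Then $v = \D F$ satisfies
\begin{equation}\label{key}
\| v \|_{L^{q}([0, T])}^{q} \leq \frac{q}{2} \, \big\| |x| (F + f(v)) \big\|_{L^{2}([0, T])}^{2}.
\end{equation}
\end{proposition}
\begin{proof}
Assume first that $F \in C_{c}^{\infty}((0, T) \times \R^{d})$. Then $v$ is smooth and radial, has zero Cauchy data, and is compactly supported in $[0, T] \times \R^{d}$ by finite speed of propagation. Put $G = F + f(v)$, so that $v_{tt} - \Delta v + f(v) = G$. Define
\[
\psi = r^{\frac{d - 1}{2}} v, \qquad L = \partial_{t} + \partial_{r}, \qquad \Lb = \partial_{t} - \partial_{r}, \qquad V(s) = \frac{(d - 1)(d - 3)}{8} s^{2} + \frac{|s|^{q}}{q} \geq 0.
\]
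We have $r^{\frac{d - 1}{2}} \Delta v = \psi_{rr} - \frac{(d - 1)(d - 3)}{4 r^{2}} \psi$. Because $\frac{d - 1}{2}(p - 1) = 2$, we also have $r^{\frac{d - 1}{2}} f(v) = r^{-2} f(\psi)$. Thus, for $r > 0$,
\[
\Lb L \psi + \frac{V'(\psi)}{r^{2}} = r^{\frac{d - 1}{2}} G.
\]
Multiply by $r L \psi$. Since $Lr = 1$ and $\Lb r = -1$, the result is
\begin{equation}\label{identity}
\Lb \Big( \frac{r}{2} (L \psi)^{2} \Big) + L \Big( \frac{V(\psi)}{r} \Big) + \frac{1}{2} (L \psi)^{2} + \frac{V(\psi)}{r^{2}} = r^{\frac{d + 1}{2}} G \, L \psi.
\end{equation}
The right side is at most $\frac{1}{2} (L \psi)^{2} + \frac{1}{2} r^{d + 1} G^{2}$, and the first of these terms cancels against the left side.

Now integrate over $0 < t < T$, $r > 0$. Nothing comes from $r = 0$, because $r (L \psi)^{2}$ and $V(\psi)/r$ are both $O(r^{d - 2})$ there. Nothing comes from $t = 0$, because the data vanish. Hence
\[
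\int_{0}^{\infty} \Big( \frac{r}{2} (L \psi)^{2} + \frac{V(\psi)}{r} \Big) \Big|_{t = T} \, dr + \int_{0}^{T} \!\! \int_{0}^{\infty} \frac{V(\psi)}{r^{2}} \, dr \, dt \leq \frac{1}{2} \int_{0}^{T} \!\! \int_{0}^{\infty} (r G)^{2} r^{d - 1} \, dr \, dt.
\]
The first integral is nonnegative. In the second, $\frac{d - 1}{2} q = d + 1$ gives $r^{-2} V(\psi) \geq \frac{1}{q} |v|^{q} r^{d - 1}$. This proves \eqref{key} for smooth $F$.

For general $F$, truncate to compact subsets of $\{ 0 < t < T, \ r > 0 \}$ and mollify in $(t, r)$. This produces real, radial $F_{n} \in C_{c}^{\infty}((0, T) \times \R^{d})$ with $F_{n} \to F$ in $L^{q'}$ and $|x| F_{n} \to |x| F$ in $L^{2}$. Let $v_{n} = \D F_{n}$. By \eqref{str} and \eqref{wstr}, $v_{n} \to v$ in $L^{q}$ and $|x| v_{n} \to |x| v$ in $L^{m}$. Then \eqref{holder2} gives $|x| f(v_{n}) \to |x| f(v)$ in $L^{2}$. Both sides of \eqref{key} therefore pass to the limit.
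\end{proof}

\section{Scattering when $d \geq 4$}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{local}, there is a unique solution $u$ on a maximal interval $[0, T_{+})$, and it is radial. Fix $0 < T < T_{+}$, and take all spacetime norms over $[0, T] \times \R^{d}$. Write
\[
u = w + v, \qquad v = \D F, \qquad F = -f(u).
\]
By \eqref{str} and \eqref{wstr},
\begin{equation}\label{wbound}
\| w \|_{L^{q}} + \big\| |x| w \big\|_{L^{m}} \lesssim A.
\end{equation}

We check that Proposition \ref{energy} applies. Since $u \in L^{q}$, we have $F \in L^{q'}$. Then \eqref{wstr} gives $|x| u \in L^{m}$, and \eqref{holder2} with $b = 0$ gives $|x| F \in L^{2}$. Only the finiteness of these norms is used.

Combining \eqref{key}, \eqref{holder2} and \eqref{wbound}, and recalling that $u - v = w$, we obtain
\[
\| v \|_{L^{q}}^{q} \leq \frac{q}{2} \, \big\| |x| (f(v) - f(u)) \big\|_{L^{2}}^{2} \lesssim A^{2} \big( A + \| v \|_{L^{q}} \big)^{2(p - 1)}.
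\]
The norm $\| v \|_{L^{q}}$ is finite, and $q - 2(p - 1) = \frac{2(d - 3)}{d - 1} > 0$. So either $\| v \|_{L^{q}} \leq A$, or else $\| v \|_{L^{q}}^{\frac{2(d - 3)}{d - 1}} \lesssim A^{2}$. In both cases,
\[
\| u \|_{L^{q}([0, T])} \lesssim A + A^{\frac{d - 1}{d - 3}},
\]
with a constant independent of $T$.

Let $T \nearrow T_{+}$. Proposition \ref{local}(c) shows that $T_{+} = \infty$ and that $u$ scatters as $t \to +\infty$. The same argument applies to $u(-t)$, which gives the global solution, scattering in both directions, and \eqref{bound}. Finally, by \eqref{bound} and Proposition \ref{local}(b), the solution map is Lipschitz from bounded sets of radial data in $\HH$ into $L^{q}(\R)$, and $\vec{u}(t)$ is a Lipschitz function of such data in $\HH$, uniformly in $t \in \R$.
\end{proof}

\begin{remark}
Inserting \eqref{bound} into \eqref{str} bounds the critical norm as well:
\[
\sup_{t \in \R} \| \vec{u}(t) \|_{\HH} \lesssim A + A^{\frac{d + 3}{d - 3}}.
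\]
\end{remark}

\begin{remark}
The argument does not recover the three dimensional theorem of \cite{Dod21}. When $d = 3$, the exponent $m$ is infinite and $2(p - 1) = q$, so both the proof of Lemma \ref{weighted} and the final absorption break down.
\end{remark}

\end{document}
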